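# Absorbing infinite disjunctions: a short proof of the Boney–Csima–Day–Harrison-Trainor theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boney, Csima, Day and Harrison-Trainor proved that a class is both pseudo-elementary and $\mathcal L_{\omega_1,\omega}$-definable exactly when it is defined by a sentence without infinite disjunctions. We give a short proof that writes this sentence down. The key is a one-line identity, which removes all infinite disjunctions from $\sigma\vee\psi$ whenever $\sigma$ is a saturation axiom and $\psi$ is any sentence of $\mathcal L_{\omega_1,\omega}$. The proof needs no interpolation theorem, consistency property, game or boundedness argument.

## 1. Introduction

Structures are nonempty, "countable" includes finite, and formulas have finitely many free variables. Fix a countable language $\tau$.

The **$\bigwedge$-formulas** are generated from the finitary quantifier-free formulas by $\exists$, $\forall$ and countable conjunction. A class of $\tau$-structures is **$\mathrm{PC}_\Delta$** if it is the class of $\tau$-reducts of the models of a first-order theory $T$ in a countable language $\tau^*\supseteq\tau$.

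**Theorem** (Boney, Csima, Day and Harrison-Trainor [2, Theorem 1.1]). *For a class $\mathbb K$ of $\tau$-structures, the following are equivalent.*

1. *$\mathbb K$ is $\mathrm{PC}_\Delta$ and is defined by a sentence of $\mathcal L_{\omega_1,\omega}$.*
2. *$\mathbb K$ is defined by a $\bigwedge$-sentence.*

Countability of $\tau^*$ is implicit in [2], where $\bigwedge T$ is used as a sentence of $\mathcal L_{\omega_1,\omega}$. Section 3 shows that the theorem is false without it.

### Previous proofs

The substantial direction is (1)⇒(2). In [2] it is deduced from a refinement of the López-Escobar interpolation theorem [6]. One defines a family of finite sets of infinitary sentences by an inseparability condition, verifies the eight clauses of a consistency property, and applies the Model Existence Theorem. The defining sentence is obtained by contradiction.

Another route can be assembled from the classical theory of game quantifiers, surveyed in [5]. On countable structures, $\mathbb K$ is defined by a closed game sentence (Svenonius [9]). By Vaught's covering theorem [10], one of its countable ordinal approximations defines $\mathbb K$. This route needs the game normal form, the transfinite approximations and a boundedness theorem.

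### What is new

The new ingredient is the absorption lemma (Lemma A), which to my knowledge has not been observed before. Suppose $\psi$ defines $\mathbb K$ and $T$ witnesses that $\mathbb K$ is $\mathrm{PC}_\Delta$. We show that $\mathbb K$ is defined by

$$
\theta\;=\;\bigwedge T_0\;\wedge\;\bigwedge_{\sigma\in\Sigma}(\sigma\vee\psi).
$$

Here $T_0$ is the set of first-order $\tau$-consequences of $T$, and $\Sigma$ is an explicit countable set of saturation axioms depending only on $T$. Lemma A rewrites each $\sigma\vee\psi$ as a $\bigwedge$-sentence, by recursion on $\psi$.

The two hypotheses are therefore handled separately. Lemma A is a syntactic rewriting that does not involve $T$. Lemma B is a first-order compactness argument that does not involve $\psi$. The latter is the classical argument of Barwise and Schlipf [1] and Ressayre [8] that countable recursively saturated structures are resplendent, and we prove it in full.

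The proof quotes only three textbook facts [4, 7].

* The compactness theorem for first-order logic.
* The Tarski–Vaught test: a subset $A$ of a structure $N$ is the universe of an elementary substructure if every first-order formula $\beta(y)$ with parameters in $A$ that has a solution in $N$ has one lying in $A$.
* The downward Löwenheim–Skolem theorem: a satisfiable sentence of $\mathcal L_{\omega_1,\omega}$ has a countable model.

## 2. The proof

Call a formula **conjunctive** if it is logically equivalent to a $\bigwedge$-formula. First-order formulas are conjunctive, by prenex normal form. Conjunctive formulas are closed under quantifiers and countable conjunctions.

They are also closed under finite disjunctions, as noted in [2]. Indeed, for $Q\in\{\exists,\forall\}$ and $v$ not free in $\beta$,

$$
(Qv\,\alpha)\vee\beta\;\equiv\;Qv\,(\alpha\vee\beta),
\qquad
\Big(\bigwedge_n\alpha_n\Big)\vee\beta\;\equiv\;\bigwedge_n(\alpha_n\vee\beta).
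\tag{D}
$$

Given two $\bigwedge$-formulas, rename bound variables and apply these laws recursively, first in one disjunct and then in the other. This pushes the disjunction down to quantifier-free formulas.

### 2.1. Saturation axioms absorb infinite disjunctions

Let $p(\bar x,y)=\{\delta_i(\bar x,y):i<\omega\}$ be a set of first-order $\tau$-formulas with a fixed enumeration. Its **saturation axiom** is the conjunctive sentence

$$
\sigma_p=\forall\bar x\,\exists y\bigwedge_{k<\omega}\gamma_k,
\qquad\text{where}\qquad
\gamma_k=\Big(\exists z\bigwedge_{i\le k}\delta_i(\bar x,z)\Big)\to\bigwedge_{i\le k}\delta_i(\bar x,y).
$$

We use two properties.

**(S1)** If $M\models\sigma_p$ and $p(\bar a,y)$ is finitely satisfiable in $M$, then it is realized in $M$.

**(S2)** For each $n<\omega$, every structure satisfies $\forall\bar x\,\exists y\bigwedge_{k<n}\gamma_k$.

Property (S1) is immediate. For (S2), given $\bar x$, take the largest $k<n$ such that $\delta_0,\dots,\delta_k$ have a common solution, and let $y$ be such a solution. If there is no such $k$, any $y$ works.

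**Lemma A (absorption).** *If $\sigma$ is a saturation axiom and $\varphi$ is any formula of $\mathcal L_{\omega_1,\omega}$, then $\sigma\vee\varphi$ is conjunctive.*

*Proof.* Write $\sigma=\forall\bar x\,\exists y\bigwedge_k\gamma_k$. For any formulas $\chi_n$ in which $\bar x,y$ are not free,

$$
\boxed{\;\sigma\vee\bigvee_{n<\omega}\chi_n\;\equiv\;\forall\bar x\,\exists y\bigwedge_{k<\omega}\big(\gamma_k\vee\chi_0\vee\dots\vee\chi_k\big).\;}
\tag{$\star$}
$$

To check this, fix a structure and an assignment. If every $\chi_n$ is false, both sides reduce to $\sigma$. If some $\chi_n$ is true, the conjuncts with $k\ge n$ hold automatically, and those with $k<n$ can be satisfied by (S2). So both sides are true.

Now push the negations in $\varphi$ down to atomic formulas and use induction.

* If $\varphi$ is atomic or negated atomic, then $\sigma\vee\varphi$ is a disjunction of two conjunctive formulas.
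* The steps for $\exists$, $\forall$ and $\bigwedge$ follow from (D) with $\beta=\sigma$.
* If $\varphi=\bigvee_n\varphi_n$, put $\chi_n=\sigma\vee\varphi_n$, which is conjunctive by induction. Rename $\bar x,y$ so that they are not free in $\varphi$. Then the left side of $(\star)$ is equivalent to $\sigma\vee\varphi$, and the right side is conjunctive. ∎

### 2.2. Countably many saturation axioms give an expansion

In this subsection all formulas other than the saturation axioms are first-order. Let $T$ be a theory in a countable language $\tau^*\supseteq\tau$. For a $\tau^*$-formula $\alpha(\bar x)$, put

$$
[\alpha]=\{\delta(\bar x):\ \delta\text{ is a }\tau\text{-formula and }T\models\forall\bar x\,(\alpha\to\delta)\}.
$$

Let $T_0$ be the set of $\tau$-sentences that follow from $T$. Let $\Sigma$ consist of the saturation axioms $\sigma_{[\alpha]}$, one for each $\tau^*$-formula $\alpha(\bar x,y)$. Both sets are countable.

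**Lemma B (expansion).** *Every countable $\tau$-structure $M\models T_0\cup\Sigma$ expands to a model of $T$.*

*Proof.* Name the elements of $M$ by new constants, and let $E$ be the elementary diagram of $M$. We first show:

$$
\text{if }\bar a\text{ realizes }[\alpha]\text{ in }M,\text{ then }T\cup E\cup\{\alpha(\bar a)\}\text{ is consistent.}
\tag{$\dagger$}
$$

Otherwise, by compactness, $T\models\alpha(\bar a)\to\neg\rho(\bar c)$ for some $\rho(\bar c)\in E$. Take $\bar c$ to be without repetitions and to contain each $a_i$, say $a_i=c_{j(i)}$. The constants $\bar c$ do not occur in $T$, so the formula

$$
\neg\exists\bar z\,\Big(\rho(\bar z)\wedge\bigwedge_i x_i=z_{j(i)}\Big)
$$

belongs to $[\alpha]$. But it is false of $\bar a$ in $M$. This proves $(\dagger)$.

List the $\tau^*$-formulas in the variable $y$ with parameters in $M$ as $\beta_0(y),\beta_1(y),\dots$. Let $H_n(y)$ be $(\exists z\,\beta_n(z))\to\beta_n(y)$. We choose $b_0,b_1,\ldots\in M$ so that every theory

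$$
U_n=T\cup E\cup\{H_i(b_i):i<n\}
$$

is consistent. Since $M\models T_0$, applying $(\dagger)$ to a valid sentence $\alpha$ shows that $U_0$ is consistent.

Suppose $N\models U_n$. As $N\models E$, we may assume $M\preceq N|_\tau$. Write $\bigwedge_{i<n}H_i(b_i)\wedge H_n(y)$ as $\alpha(\bar a,y)$, displaying all parameters. Since $\exists y\,H_n(y)$ is valid, some element of $N$ satisfies $\alpha(\bar a,y)$ and hence realizes $[\alpha](\bar a,y)$. So $[\alpha](\bar a,y)$ is finitely satisfiable in $M$. By (S1) some $b_n\in M$ realizes it, and by $(\dagger)$ the theory $U_{n+1}$ is consistent.

By compactness there is $N\models\bigcup_nU_n$, again with $M\preceq N|_\tau$. By the sentences $H_n(b_n)$ and the Tarski–Vaught test, the universe of $M$ is the universe of an elementary $\tau^*$-substructure of $N$. This substructure expands $M$ and satisfies $T$. ∎

### 2.3. Proof of the theorem

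**(1)⇒(2).** Let $\psi\in\mathcal L_{\omega_1,\omega}$ define $\mathbb K$, and let $T$ witness that $\mathbb K$ is $\mathrm{PC}_\Delta$. By Lemma A, the sentence

$$
\theta=\bigwedge T_0\wedge\bigwedge_{\sigma\in\Sigma}(\sigma\vee\psi)
$$

is conjunctive. Every member of $\mathbb K$ satisfies $T_0$ and $\psi$, and hence $\theta$.

Conversely, suppose $\theta\wedge\neg\psi$ has a model. Then it has a countable model $M$, which must satisfy $T_0\cup\Sigma$. By Lemma B, $M\in\mathbb K$, contradicting $M\models\neg\psi$. So $\theta$ defines $\mathbb K$.

**(2)⇒(1).** We use the standard device of naming subformulas (compare [3]). Let the $\bigwedge$-sentence $\theta$ define $\mathbb K$. For each of its countably many subformulas $\varphi$, add a relation symbol $R_\varphi$ whose arguments are the free variables of $\varphi$. Let $T$ consist of $R_\theta$ and the universal closures of

$$
R_\varphi\to\varphi\quad(\varphi\text{ finitary and quantifier-free}),
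$$

$$
R_{Qv\,\varphi}\to Qv\,R_\varphi,
\qquad
R_{\bigwedge_n\varphi_n}\to R_{\varphi_m}\quad(m<\omega).
$$

Any model of $\theta$ expands to a model of $T$, by interpreting each $R_\varphi$ as the relation defined by $\varphi$. In any model of $T$, induction on $\varphi$ shows that $R_\varphi$ implies $\varphi$, so $\theta$ holds. Hence $\mathbb K$ is $\mathrm{PC}_\Delta$, and $\theta$ is itself a sentence of $\mathcal L_{\omega_1,\omega}$. ∎

## 3. The countability convention is necessary

This section is not needed for the proof above. It shows what happens when the auxiliary language $\tau^*$ may be uncountable. The language $\tau$ remains countable.

**Proposition.** *Let $\mathbb K$ be defined by a sentence $\psi\in\mathcal L_{\omega_1,\omega}$. Then $\mathbb K$ is the class of $\tau$-reducts of the models of a first-order theory, in a language of any size, if and only if $\mathbb K$ is axiomatized by a set of $\bigwedge$-sentences.*

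*Proof.* Given a set of $\bigwedge$-sentences, apply the construction in (2)⇒(1) to each of them and take the union of the resulting theories.

Conversely, let $T$ be such a theory, and let $T_0$ be its set of first-order $\tau$-consequences. Take as axioms $T_0$ and the sentences $\sigma\vee\psi$ for *all* saturation axioms $\sigma$. These hold in $\mathbb K$ and are conjunctive by Lemma A.

Suppose $M$ satisfies these axioms and $\neg\psi$. Then $M$ is $\omega$-saturated, by (S1). Since $M\models T_0$, the theory $T\cup\mathrm{Th}(M)$ is consistent, so it has an $\omega$-saturated model $N$. The structures $M$ and $N|_\tau$ are elementarily equivalent and $\omega$-saturated. They are therefore back-and-forth equivalent, and satisfy the same sentences of $\mathcal L_{\omega_1,\omega}$ (see [4]). But $N|_\tau\models\psi$, a contradiction. ∎

The set of sentences cannot always be replaced by a single one.

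**Example.** Let $\tau$ consist of unary predicates $P_n$ for $n<\omega$, and write $r(a)=\{n:P_n(a)\}$. Let $\mathbb K$ be the class of structures $M$ such that:

* (i) every finite consistent conjunction of formulas $P_n(y)$ and $\neg P_m(y)$ has a solution;
* (ii) the set $\{r(a):a\in M\}$ is closed under the Turing jump.

Condition (i) is a first-order theory. The statement "$n\in r(x)'$" is a countable disjunction $J_n(x)$ of quantifier-free formulas, one for each halting oracle computation. So (ii) is expressed by

$$
\chi=\forall x\,\exists y\bigwedge_n\big(P_n(y)\leftrightarrow J_n(x)\big),
$$

and $\mathbb K$ is $\mathcal L_{\omega_1,\omega}$-definable.

For $X\subseteq\omega$, let $p_X(y)$ be the set of literals saying $r(y)=X$. In a model of (i) and all the $\sigma_{p_X}$, every subset of $\omega$ is some $r(a)$, so $\chi$ holds. Hence $\mathbb K$ is axiomatized by (i) and the conjunctive sentences $\sigma_{p_X}\vee\chi$ for $X\subseteq\omega$. By the Proposition, $\mathbb K$ is pseudo-elementary if uncountable languages are allowed.

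Suppose a single $\bigwedge$-sentence defined $\mathbb K$. Then $\mathbb K$ would be $\mathrm{PC}_\Delta$, witnessed by a theory $T$ in a countable language. Choose $X\subseteq\omega$ that computes a coding of this language and of $T$. For a new constant $c$, the theory $T\cup p_X(c)$ is $X$-computable. It is consistent, because $\mathbb K$ contains a structure in which every subset of $\omega$ is some $r(a)$.

The effective completeness theorem says that a consistent $X$-computable theory has a model computable from $X'$. In such a model of $T\cup p_X(c)$, every $r(a)$ is computable from $X'$. But $r(c)=X$, so by (ii) some $r(a)$ equals $X''$. This is impossible, so no $\bigwedge$-sentence defines $\mathbb K$.
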